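# Minimal information, short sight and the random matrix statistics of the buses in Cuernavaca

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that noisy buses which keep their order at nearly minimal information cost have the local statistics of the Unitary Ensemble, whatever rule the drivers follow. If each driver sees $k$ buses on either side, the least possible excess of information is of order $k^{-2}$, uniformly in the number of buses. For equilibrium gases we find its exact asymptotics and show that the number variance grows at least linearly.

&nbsp;

The eigenvalues of a large matrix from the Gaussian Unitary Ensemble (GUE) are locally described by the sine process, the determinantal process with kernel $\sin\pi(x-y)/\pi(x-y)$. The same law appears in systems that contain no matrix. Krbálek and Šeba [1] found it in the arrivals of the buses of Cuernavaca. The spacings agreed with GUE, while the number variance exceeded the prediction beyond about three mean spacings. They speculated that a one dimensional gas has GUE statistics whenever its information is minimized. Their simulations also indicated that an interaction with a few neighbours is enough.

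Rigorous explanations have come from solvable models. Baik, Borodin, Deift and Suidan [2] derived the sine kernel for Poisson walkers conditioned not to meet. Carmona, Cerenzia and Palmer [3] obtained Dyson's Brownian motion as the Nash equilibrium of a game. In both models every bus reacts to all the others. Warchoł [4] studied local drivers numerically. The sine process itself has been characterized by its free energy [5,6], by its Gibbs property [7] and by loop equations [8]. That a small Dirichlet form can fix local statistics is an idea of Erdős, Schlein and Yau [9].

Gases with $k$ interacting neighbours have been studied for particular potentials [10–12]. In control theory, linear local feedback is known to lose long range order [13], and for stabilizable and detectable linear networks the cost of locality is exponentially small in $k$ [14]. To our knowledge it has not been determined how well an *arbitrary* local rule can imitate the Dyson gas, or what statistics the good rules produce. The present letter answers both questions.

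Consider $N\ge3$ buses on a closed route of length $N$. In the frame moving with the cruising speed their positions obey
$$dx_i=b_i\,dt+dW_i,\qquad x_{i+N}=x_i+N .$$
The independent Brownian motions $W_i$ represent the traffic, and $b_i$ is chosen by the driver. Write $D_{i,m}=x_{i+m}-x_i$ and $D_m=D_{0,m}$, and let $g_i=D_{i,1}$ be the headways. They determine $u_i=x_i-i$ up to a constant, which we fix by requiring $u\in V=\{\sum_iu_i=0\}\subset\mathbb R^N$. Let $\Omega\subset V$ be the simplex where all $g_i>0$. Functions on $V$ are regarded as translation invariant functions of $x$.

A *regime* consists of a probability measure $\mu$ on $\Omega$, invariant under the relabelling $i\to i+1$, and speeds $b_i\in L^2(\mu)$, obtained from $b_0$ by relabelling, such that
$$\mathbb E\big[\tfrac12\Delta\varphi+b\cdot\nabla\varphi\big]=0\qquad\text{for all }\varphi\in C^\infty(V).\tag{1}$$
By Itô's formula this covers every stationary motion with a common rule and finite mean square speed in which no bus reaches its neighbour. The regime has *range $k$* if $b_0$ is a measurable function of $g_{-k},\dots,g_{k-1}$. It is an *equilibrium* if $\mu\propto e^{-H}$ and $b=-\frac12\nabla H$. The potential $H$ need not be convex or a sum over pairs.

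We measure the information by
$$J=\tfrac12\,\mathbb E\,b_0^2 .$$
By Girsanov's formula this is the relative entropy, per bus and unit time, with respect to drivers who do nothing. It replaces the static entropy of [1], whose extremum at fixed density is the Poisson process. The least value of $J$ is $J_N=\frac{\pi^2}{6}(1-N^{-2})$. It is attained by Dyson's motion
$$b_i^*=\partial_i\log\psi_0=\sum_{m\ge1}\Big(\frac1{D_{i-m,m}}-\frac1{D_{i,m}}\Big),\qquad \psi_0=\prod_{0\le i<j<N}\sin\frac{\pi(x_j-x_i)}N ,$$
whose stationary law $\propto\psi_0^2$ is the Circular Unitary Ensemble (CUE). This fact is classical (see [15,16,3]). Our subject is the *excess* $\varepsilon=J-J_N$.

We observe the buses after a uniformly random rotation of the route. Constants $c,C>0$ are absolute unless stated otherwise.

**Theorem 1.** *In every regime, the total variation distance between the buses and the sine process in a window of length $L\le N$ is at most*
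$$C\,\big[L(\sqrt\varepsilon+1/N)\big]^{1/5}.$$

This is a precise form of the speculation of [1]. In particular the spacing distribution tends to that of GUE whenever $\varepsilon\to0$ and $N\to\infty$, at any relative rate. Indeed, a window of length $T$ is empty with probability $\mathbb E(g_0-T)_+$, and convergence of these convex functions implies convergence of their derivatives.

Let $\varepsilon_k$ be the infimum of the excess over regimes of range $k$, and $\varepsilon_k^{\rm eq}$ the infimum over equilibria of range $k$. Let $\mathcal A$ be the set of even entire functions $A\not\equiv0$ that are nonnegative on $\mathbb R$, vanish at $0$ and are $O((1+|z|)e^{|\operatorname{Im}z|})$. Put
$$\Phi(A)=\int_{\mathbb R}\frac{(A(z)-|z|)^2}{A(z)}\,dz,\qquad \kappa=\frac18\inf_{A\in\mathcal A}\Phi(A).$$

**Theorem 2.** *(a) For all $k\ge1$ and $N\ge4k$,*
$$c\,k^{-2}\le\varepsilon_k\le\varepsilon_k^{\rm eq}\le C\,k^{-2}.$$
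*The upper bound is achieved by the rule*
$$b_i=\sum_{m=1}^kw_m\Big(\frac1{D_{i-m,m}}-\frac1{D_{i,m}}\Big),\qquad w_m=\begin{cases}1,&m\le\lceil k/2\rceil,\\2,&\lceil k/2\rceil<m\le k.\end{cases}\tag{2}$$
*(b) If $k\to\infty$ and $N/k\to\infty$, then $k^2\varepsilon_k^{\rm eq}\to\kappa$, and $0<\kappa<\infty$.*

*(c) If $b_0$ does not depend on the position of the bus directly behind, then $\varepsilon>1/27$.*

By Theorems 1 and 2, every rule of range $k$ whose excess is within a constant factor of the best one gives GUE statistics on windows $L\ll k$, with error $O((L/k)^{1/5})$. Part (c) supports the remark of [1] that a driver has to watch the following bus. The next result concerns the number $n(T)$ of buses in a window of length $T$.

**Theorem 3.** *In every equilibrium of range $k\le N/4$, and for every integer $1\le T\le N/2$,*
$$\mathbb E\,(n(T)-T)^2\ge\frac{c\,T}{k+k^3\varepsilon}.$$

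For nearly optimal equilibria the bound is of order $T/k$. It exceeds the GUE value $\pi^{-2}\ln T+O(1)$ once $T\gg k\ln k$.

&nbsp;

To explain these results we first derive a few identities. We use the following theorem of Bogachev and Röckner [17]. If a probability measure satisfies (1) with $b\in L^2(\mu)$, then it has a density $\psi^2$ with $\psi\in H^1(V)$. Moreover $s=\nabla\psi/\psi$ is the orthogonal projection of $b$, in $L^2(\mu)$, onto the closure of the gradients of test functions. Equilibria are the regimes with $b=s$.

Since $\psi$ vanishes outside $\Omega$, it lies in $H_0^1(\Omega)$, and Hardy's inequality gives $\mathbb Eg_0^{-2}<\infty$. Approximating $\psi$ by test functions, we get
$$\mathbb E[fs_j]=-\tfrac12\mathbb E\,\partial_jf\tag{3}$$
for $f=1/g_i$, for $f=b_i^*$ and for Lipschitz $f$. Also
$$\mathbb E[b_0s_j]=0\quad\text{if $b_0$ does not depend on $x_j$}.\tag{4}$$
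For bounded $b_0$ this follows by integrating $\partial_j(\psi^2)$ along lines, and in general by truncation.

The field $b^*$ is the $L^2(\mu)$ limit of $\nabla\log(\psi_0+\delta)$ as $\delta\to0$, so it is orthogonal to $b-s$. The function $\psi_0$ is a Slater determinant of plane waves and satisfies $-\Delta\psi_0=2NJ_N\psi_0$. Hence (3) gives
$$\mathbb E|s-b^*|^2=\mathbb E|s|^2+\mathbb E[\Delta\psi_0/\psi_0]=\mathbb E|s|^2-2NJ_N .$$
Writing $\|\cdot\|$ for the norm of $L^2(\mu)$, we obtain
$$2\varepsilon=\|b_0-b_0^*\|^2=\|b_0-s_0\|^2+\|s_0-b_0^*\|^2,\qquad \|s_0\|^2\le2J.\tag{5}$$

**Lemma 1.** *In every regime the numbers $r_m=\mathbb ED_m^{-2}$ satisfy $1\le m^2r_m\le1+C(\varepsilon+1/m)$.*

*Proof.* The lower bound is Jensen's inequality, since $\mathbb ED_m=m$. For $m=1$, (3) gives $r_1=2\mathbb E[s_1/g_0]$, so $r_1\le4\|s_1\|^2\le8J$.

For $2\le m<N$, fix all buses except $1,\dots,m-1$. These range over the ordered configurations in an interval of length $D_m$. The lowest Dirichlet eigenvalue of this set is $\sum_{j<m}(\pi j/D_m)^2$. Therefore
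$$2(m-1)J\ge\pi^2r_m\,\frac{(m-1)m(2m-1)}6 ,$$
which gives $m^2r_m\le(1+\varepsilon)(1+1/m)$.

For $m\ge N$, let $j$ be the remainder of $m$ modulo $N$. Then $D_m=m-j+D_j$. If $j=0$ there is nothing to prove. Otherwise convexity gives $m^2r_m-1\le\frac jm(j^2r_j-1)$. ∎

Let $\Lambda=\frac{2\pi}N\mathbb Z\cap(-\pi,\pi]$ and $\hat f(q)=N^{-1/2}\sum_jf_je^{-iqj}$. For $|q|\le\pi$ define
$$a^*(q)=2\sum_{m\ge1}r_m(1-\cos mq),\qquad a_0(q)=2\sum_{m\ge1}\frac{1-\cos mq}{m^2}=\pi|q|-\frac{q^2}2 .$$
Lemma 1 and $1-\cos t\le C|t|^{3/2}$ give
$$0\le a^*-a_0\le C(\varepsilon|q|+|q|^{3/2}).\tag{6}$$
For a deterministic $N$-periodic vector $v$, (3) gives
$$\mathbb E[(b^*\!\cdot v)\overline{(s\cdot v)}]=\tfrac12\sum_{m\ge1}r_m\sum_{i=1}^N|v_{i+m}-v_i|^2 .\tag{7}$$
In particular $\mathbb E[\hat b^*(q)\overline{\hat s(q)}]=a^*(q)/2$.

&nbsp;

*Proof of Theorem 1.* We pass to fermions, as in [16]. Label the buses at random and rotate the route. The resulting density is $|\Psi|^2$, where $\Psi$ is a constant times $\psi/\psi_0$ times the Slater determinant of the $N$ momenta $|p|<\pi$ in $\frac{2\pi}N(\mathbb Z+\frac{N-1}2)$. The function $\Psi$ is antisymmetric and invariant under common translations. It lies in $H^1$ because $\psi\in H_0^1$, and $\int|\nabla\Psi|^2=N\|s_0\|^2$.

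The one particle density matrix of $\Psi$ is thus diagonal in momentum, with occupations $0\le\gamma(p)\le1$ of sum $N$. Put $d(p)=|\gamma(p)-1_{|p|<\pi}|$. By (5),
$$\sum_p|p^2-\pi^2|\,d(p)=\sum_pp^2\gamma(p)-\sum_{|p|<\pi}p^2\le2N\varepsilon .$$
At most $4N\sqrt\varepsilon/\pi$ momenta satisfy $||p|-\pi|<\sqrt\varepsilon$. Treating these and the others separately gives
$$\frac1N\sum_pd(p)\le C\sqrt\varepsilon .\tag{8}$$

Next we localize, using windowed modes in the manner of [18]. Let $I=[-L/2,L/2]$, $2L\le\ell\le N/2$ and $R\ge1$. Fix a smooth real $\chi$, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $(-\frac34,\frac34)$, with $\sum_{j\in\mathbb Z}\chi(x+j)^2=1$. The functions
$$e_j(x)=\ell^{-1/2}\chi(x/\ell)\,e^{2\pi ijx/\ell},\qquad j\in\mathbb Z,$$
are orthonormal. Their closed span $\mathcal K$ contains $L^2(I)$, since a function supported in $I$ equals $\chi(x/\ell)$ times its $\ell$-periodization.

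Call $j$ *inner* if $|j|\le\ell/2-R$, *outer* if $|j|\ge\ell/2+R$, and an *edge* mode otherwise. There are at most $6R$ edge modes. The occupation of $e_j$ is $N^{-1}\sum_p\gamma(p)h_j(p)$, where
$$h_j(p)=\Big|\int e_j(x)e^{-ipx}dx\Big|^2\le C\ell\,(1+|\ell p-2\pi j|)^{-10},\qquad \frac1N\sum_ph_j(p)=1 .$$
We have $\sum_jh_j(p)\le C\ell$. For $|p|>\pi$ the sum over the inner modes is at most $C\ell(R+\ell\,||p|-\pi|)^{-9}$. The same bound holds for the outer modes when $|p|<\pi$. Together with (8), this shows that the expected number $\delta$ of empty inner modes and occupied outer modes satisfies
$$\delta\le C(\ell\sqrt\varepsilon+R^{-8}).$$

It remains to remove the edge modes. Let $0\le f\le1$ be a measurable function of the configuration in $I$. Multiplication by $f$ defines an operator $O$ on the Fock space over $\mathcal K$. It has norm at most one and lies in the even part of the algebra of $L^2(I)$.

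Let $\Gamma(e)$ be the sum of the creation and annihilation operators of $e$, so that $\Gamma(e)^2=\|e\|_2^2$. The operator $O$ commutes with $\Gamma(1_{I^c}e)$. Hence, in operator norm,
$$\|[O,\Gamma]\|\le2\sqrt{L/\ell}\qquad\text{for }\Gamma=\Gamma(e_j),\ \Gamma(ie_j).$$
Apply to $O$ the commuting contractions $X\mapsto(X+\Gamma X\Gamma)/2$, with $\Gamma$ running over both operators of every edge mode. The result $\tilde O$ satisfies $\|\tilde O-O\|\le12R\sqrt{L/\ell}$. It commutes with the whole algebra of the edge modes, so it acts only on the tensor factor of the remaining modes.

On that factor, the state has weight at least $1-\delta$ on the vector $\omega$ with all inner modes filled and all outer modes empty. It is therefore within $2\sqrt\delta$ of $\omega$ in trace norm, and
$$|\mathbb Ef-\langle\omega,\tilde O\omega\rangle|\le C\big(R\sqrt{L/\ell}+(\ell\sqrt\varepsilon)^{1/2}+R^{-4}\big).$$
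The number $\langle\omega,\tilde O\omega\rangle$ depends neither on the regime nor on $N$. Apply the same bound to CUE and let its size tend to infinity. Its law in $I$ converges in total variation to that of the sine process, so the bound holds for the sine process as well.

Finally, let $\theta=L(\sqrt\varepsilon+1/N)$. We may assume $\theta\le1/4$. The choice $\ell=L\theta^{-1/2}$, $R=\theta^{-1/20}$ is then admissible and gives $C\theta^{1/5}$. ∎

&nbsp;

The lower bounds come from moving buses that the driver cannot see. The estimates are of the Cramér–Rao, or classical Bogoliubov, type [19].

*Proof of the lower bound in Theorem 2(a), and of 2(c).* We may assume $\varepsilon\le1$. Take $v_j=(1-|j-2k|/k)_+$ for $0\le j<N$, extended periodically. It is supported on invisible buses, and $\sum_jv_j=k$. Since $\partial_jb_0^*\ge D_j^{-2}$ for $0<j<N$, (3) and (4) give
$$\sqrt{2\varepsilon}\,\|s\cdot v\|\ge\mathbb E[(b_0-b_0^*)(s\cdot v)]\ge\frac12\sum_j\frac{v_j}{j^2}\ge\frac1{18k}.$$
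We have $\sum_i(v_{i+m}-v_i)^2\le\min(2m^2/k,4k)$, so by Lemma 1 the right side of (7) is at most $C$. By (5), $\|(s-b^*)\cdot v\|\le k\sqrt{2\varepsilon}$. Thus
$$\|s\cdot v\|^2\le C+k\sqrt{2\varepsilon}\,\|s\cdot v\| .$$
It follows that $1\le Ck\sqrt\varepsilon\,(1+k\sqrt\varepsilon)$, and so $\varepsilon\ge ck^{-2}$.

For (c), move only the bus $-1$. This gives
$$\tfrac12\le\tfrac12r_1\le\mathbb E[(b_0-b_0^*)s_{-1}]\le\sqrt{2\varepsilon(\pi^2/3+2\varepsilon)},$$
which fails for $\varepsilon\le1/27$. ∎

For an equilibrium of range $k\le N/4$ more can be said. Since $b=s$, (4) shows that
$$a(q):=2\,\mathbb E|\hat s(q)|^2=2\sum_{|m|\le k}\mathbb E[s_0s_m]\cos mq\qquad(q\in\Lambda).$$
We use the last expression for all $q$. It vanishes at $q=0$ because $\sum_js_j=0$. By (7), $\mathbb E[(\hat s-\hat b^*)\overline{\hat s}]=(a-a^*)/2$. The Cauchy–Schwarz inequality and (5) now give
$$\varepsilon\ge\frac1{4N}\sum_{q\in\Lambda\setminus0}\frac{(a(q)-a^*(q))^2}{a(q)}.\tag{9}$$

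To bound $a$ pointwise, let $G(q)=\sum_m\zeta(m/k)e^{imq}$, with $\zeta$ smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Then $|G(q)|\le Ck(1+k|q|)^{-3}$ on $[-\pi,\pi]$. As $N\ge4k$, we have $a(q)=N^{-1}\sum_{q'\in\Lambda}G(q-q')a(q')$. Insert $0\le a\le2a^*+(a-a^*)^2/a$, valid on $\Lambda\setminus0$, and use (6) and (9). The result is
$$|a(q)|\le C(|q|+1/k+k\varepsilon).$$
The function $A_k(z)=\frac k\pi a(z/k)$ has exponential type at most one. By the Phragmén–Lindelöf principle,
$$|A_k(z)|\le C(1+k^2\varepsilon)(1+|z|)e^{|\operatorname{Im}z|}\qquad(z\in\mathbb C).\tag{10}$$
It is even and vanishes at $0$, so Cauchy's estimate gives, for real $q$,
$$a(q)\le C(k+k^3\varepsilon)\,q^2.\tag{11}$$

*Proof of the lower bound in Theorem 2(b).* Take a sequence of equilibria with $k\to\infty$, $N/k\to\infty$ and $k^2\varepsilon$ bounded. By (10), along a subsequence $A_k$ converges locally uniformly to an entire function $A$. By (6), $A_k^*(z)=\frac k\pi a^*(z/k)$ converges locally uniformly to $|z|$. The lattice $k\Lambda$ has mesh $2\pi k/N\to0$, so $A\ge0$ on $\mathbb R$. For any $\delta>0$, (9) gives
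$$k^2\varepsilon\ge\frac18\cdot\frac{2\pi k}N\sum_{z\in k\Lambda\setminus0}\frac{(A_k-A_k^*)^2}{A_k+\delta}.$$
Restrict the sum to $|z|\le Z$, pass to the limit, and let $Z\to\infty$ and $\delta\to0$. This shows that $A\not\equiv0$, so $A\in\mathcal A$, and that $\liminf k^2\varepsilon\ge\Phi(A)/8\ge\kappa$. ∎

*Proof of Theorem 3.* The quantity $(n(T)-T)_+$ counts the indices $i$ for which both $x_i$ and $x_{i+T}$ lie in the window. Averaging over the rotation gives $\mathbb E(n(T)-T)_+=\mathbb E(T-D_T)_+$. Both variables are centred, hence
$$\mathbb E|n(T)-T|=\mathbb E|D_T-T| .$$
Choose $v$ with $v_{j+1}-v_j=1_{j<T}-T/N$ for $0\le j<N$. Both $v_T-v_0$ and $\sum_j(v_{j+1}-v_j)^2$ equal $\tau=T(1-T/N)\ge T/2$. By (11),
$$\|s\cdot v\|^2=\tfrac12\sum_{q\in\Lambda}a(q)|\hat v(q)|^2\le C(k+k^3\varepsilon)\tau .$$
Apply (3) to $(D_T-T)/t$, truncated to $[-1,1]$. This gives
$$\frac\tau{2t}\,\mathbb P(|D_T-T|<t)\le\|s\cdot v\| .$$
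For $t=\tau/(4\|s\cdot v\|)$ the probability is at most $1/2$. Thus $\mathbb E|n(T)-T|\ge t/2$, and squaring proves the theorem. ∎

&nbsp;

For the upper bounds we have to construct gases. Let $1\le\nu\le k\le N/4$. Take weights $w_m\in\{0,1,2\}$ with $w_m=1$ for $m\le\nu$ and $w_m=0$ for $m>k$. Let $Q(q)\ge0$ be an even trigonometric polynomial of degree at most $k$ with $Q(0)=0$, and denote the corresponding circulant matrix also by $Q$. Put
$$H=-2\sum_{i=1}^N\sum_mw_m\log D_{i,m}+\langle u,Qu\rangle,\qquad \alpha(q)=2\sum_mw_m\frac{1-\cos mq}{m^2}+Q(q).$$
The density $e^{-H}$ vanishes at least quadratically on $\partial\Omega$. Hence $b=-\frac12\nabla H$ is square integrable and (1) holds. We have an equilibrium of range $k$.

**Lemma 2.** *For this gas*
$$\sqrt\varepsilon\le\Big(\frac1{4N}\sum_{q\in\Lambda\setminus0}\frac{(\alpha-a_0)^2}{\bar\alpha}\Big)^{1/2}+C\,\frac{\ln(\nu+1)}{\nu^2},\tag{12}$$
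*where $\bar\alpha$ satisfies $\frac34\alpha\le\bar\alpha\le\alpha$ and $\alpha-\bar\alpha\le Cq^2(1+\nu^{-1}\ln(k+1))$. Moreover $\alpha\ge c\min(\nu q^2,|q|)$.*

*Proof.* The last claim follows by keeping the terms $m\le\min(\nu,\pi/|q|)$.

We need moments of the headways. The function $H+2\log g_0$ is convex. By Prékopa's theorem on marginals [20], $g_0$ has a density $g^2h(g)$ with $h$ log-concave. Borell's theorem [21] states that $M(t)=\int_0^\infty g^th(g)\,dg/\Gamma(t+1)$ is then log-concave for $t>-1$. Here $M(2)=1/2$ and $M(3)=1/6$, so $M(4)\le1/18$ and $M(-1/2)\le3^{5/2}/2$. That is, $\mathbb Eg_0^2\le4/3$ and $\mathbb Eg_0^{-5/2}\le C$. By convexity,
$$\mathbb ED_m^2\le\tfrac43m^2,\qquad\|1/D_m\|_{5/2}\le C/m .\tag{13}$$

The Brascamp–Lieb inequality [22] gives $\operatorname{Var}\langle f,u\rangle\le\mathbb E\langle f,(H'')^{-1}f\rangle$ for $f\in V$, where
$$\tfrac12\langle v,H''v\rangle=\sum_{i,m}w_m\frac{(v_{i+m}-v_i)^2}{D_{i,m}^2}+\langle v,Qv\rangle .$$
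We average this Hessian as in [23]. Let $S$ be the matrix of the right side with $D_{i,m}^2$ replaced by its mean. Its symbol is
$$\bar\alpha(q)=2\sum_mw_m\frac{1-\cos mq}{\mathbb ED_m^2}+Q(q),$$
which lies between $\frac34\alpha$ and $\alpha$ by (13). Put $y=S^{-1}f$ and apply the Cauchy–Schwarz inequality to $\langle f,v\rangle=\langle y,Sv\rangle$. This gives
$$2\langle f,(H'')^{-1}f\rangle\le\sum_{i,m}w_m(y_{i+m}-y_i)^2\frac{D_{i,m}^2}{(\mathbb ED_m^2)^2}+\langle y,Qy\rangle .$$
The mean of the right side is $\langle f,S^{-1}f\rangle$. Since $\mathbb Eu=0$, we obtain
$$\mathbb E|\hat u(q)|^2\le\frac1{2\bar\alpha(q)}.\tag{14}$$
Consequently
$$\sigma_m^2:=\operatorname{Var}D_m\le\frac CN\sum_{q\in\Lambda\setminus0}\Big[\frac{\min(m^2,q^{-2})}\nu+\min(m,|q|^{-1})\Big]\le C\Big(\frac m\nu+\ln(m+1)\Big).$$
The bound on $\alpha-\bar\alpha$ follows from $\alpha-\bar\alpha\le2q^2\sum_{m\le k}\sigma_m^2/m^2$.

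Now consider
$$b_0-b_0^*=\sum_{m>\nu}(w_m-1)\Big(\frac1{D_{-m,m}}-\frac1{D_m}\Big)-(Qu)_0$$
and insert in each term
$$\frac1D=\frac1m-\frac{D-m}{m^2}+\frac{(D-m)^2}{m^2D}.$$
The constants cancel. The linear part is the convolution of $u$ with symbol $a_0-\alpha$. By (14) its mean square is at most $(2N)^{-1}\sum_{q\ne0}(\alpha-a_0)^2/\bar\alpha$.

The variable $D_m$ is log-concave, so Borell's moment comparison [24] gives $\|D_m-m\|_{20}\le C\sigma_m$. By Hölder's inequality and (13), the $m$th remainder has norm at most
$$m^{-2}\|D_m-m\|_{20}^2\,\|1/D_m\|_{5/2}\le C\sigma_m^2/m^3 .$$
The sum over $m>\nu$ is at most $C\nu^{-2}\ln(\nu+1)$. Now (5) gives (12). ∎

*Proof of the upper bound in Theorem 2(a).* Take the weights (2), $\nu=\lceil k/2\rceil$ and $Q=0$, and call the symbol $\alpha_k$. Then
$$\alpha_k-a_0=2\sum_m\frac{w_m-1}{m^2}\,(1-\cos mq).$$
This is at most $\pi|q|$ in modulus. The doubling of the outer weights makes $\sum_m(w_m-1)/m^2=O(k^{-2})$, and the sequence $(w_m-1)/m^2$ has total variation $O(k^{-2})$. Summation by parts bounds the difference by $Ck^{-2}/|q|$. With $z=kq$ we therefore have
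$$k|\alpha_k-a_0|\le C\min(|z|,|z|^{-1}),\qquad k\alpha_k\ge c\min(z^2,|z|).\tag{15}$$
The summand in (12) is at most $Ck^{-1}\min(1,|z|^{-3})$. Hence $\varepsilon\le Ck^{-2}$. ∎

*Proof of the upper bound in Theorem 2(b).* The functions $\frac k\pi\alpha_k(z/k)$ converge to
$$A^\circ(z)=\frac2\pi\Big(\int_0^1+\int_{1/2}^1\Big)\frac{1-\cos tz}{t^2}\,dt .$$
They are Riemann sums, and the convergence is locally uniform even after division by $z^2$. We have $A^\circ\in\mathcal A$. By (15), $A^\circ\ge c\min(z^2,|z|)$ and $\Phi(A^\circ)<\infty$.

Take any $A\in\mathcal A$ with $\Phi(A)<\infty$. We first regularize it. Fix an even Schwartz function $0\le\phi\le1$ with $\phi(0)=1$ and spectrum in $[-1,1]$. For $0<\eta<1$ put
$$B(z)=(1-\eta)\phi(\eta z)\,(A(z)-A^\circ(z)),\qquad\tilde A=A^\circ+B .$$
At each point $\tilde A$ is a convex combination of $A$ and $A^\circ$, and $\tilde A\ge\eta A^\circ$. The integrand of $\Phi$ is convex in $A$, so dominated convergence gives $\Phi(\tilde A)\to\Phi(A)$ as $\eta\to0$. The function $B$ is even, Schwartz and zero at the origin. By the Paley–Wiener theorem its spectrum lies in $[-1-\eta,1+\eta]$. In the rest of this proof constants may depend on $A$ and $\eta$.

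Let $K=\lfloor k/(1+\eta)\rfloor$ and
$$\alpha(q)=\alpha_K(q)+\frac\pi K\sum_{j\in\mathbb Z}\big[B(K(q+2\pi j))-B(2\pi jK)\big].$$
By Poisson summation this is an even trigonometric polynomial of degree at most $k$, and it vanishes at $0$. For $|q|\le\pi$ and $z=Kq$, the terms $j\ne0$ of the sum contribute $O(K^{-10}z^2)$. Hence $\frac K\pi\alpha(z/K)\to\tilde A(z)$, locally uniformly after division by $z^2$.

For large $K$ the bounds (15) hold with $\alpha$ and $K$ in place of $\alpha_k$ and $k$. The first follows from the decay of $B$. The second follows from $\tilde A\ge\eta A^\circ$ for bounded $z$, and from the boundedness of $B$ for large $z$.

We must write $\alpha$ in the form required by Lemma 2. Take $\nu=\lfloor\delta K\rfloor$, $w_m=1_{m\le\nu}$ and
$$Q=\alpha-2\sum_{m\le\nu}\frac{1-\cos mq}{m^2}=(\alpha-a_0)+2\sum_{m>\nu}\frac{1-\cos mq}{m^2}.$$
To see that $Q\ge0$, note that
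$$\sum_{m>\nu}\frac{1-\cos mq}{m^2}\ge c\min(|q|,1/\nu).\tag{16}$$
Indeed, let $\nu'=\max(\nu,\lceil1/|q|\rceil)$. Any sum of consecutive $\cos mq$ is at most $\pi/|q|$ in modulus, so the sum of $1-\cos mq$ over $\nu'<m\le8\nu'$ is at least $3\nu'$.

For $|z|\ge Z$, the second expression for $Q$ gives $KQ\ge c\min(Z,1/\delta)-C$. For $|z|\le Z$ with $Z\ge1$, the first gives $KQ\ge(c/Z-\delta)z^2$. Choosing $Z$ large and then $\delta$ small makes $Q\ge0$ everywhere.

Now multiply (12) by $K$. The last term tends to zero. We have $\bar\alpha/\alpha\to1$ uniformly on compact sets of $z\ne0$. The rescaled sum is a Riemann sum of mesh $2\pi K/N\to0$, dominated by $C\min(1,|z|^{-3})$. Therefore
$$\limsup k^2\varepsilon_k^{\rm eq}\le(1+\eta)^2\,\Phi(\tilde A)/8 .$$
Let $\eta\to0$ and minimize over $A$. This proves the convergence to $\kappa$, and part (a) gives $0<\kappa<\infty$. ∎

The plain truncation of the Dyson potential, which was simulated in [1], is not optimal. For $w_m=1_{m\le k}$ and $Q=0$ we have $|\alpha-a_0|\le C\min(|q|,1/k)$, so Lemma 2 gives $\varepsilon\le Ck^{-2}\ln(k+1)$. Conversely, (3) gives $a^*-a=2\sum_{m>k}r_m(1-\cos mq)$. By (16) this is at least $c/k$ for $|q|\ge1/k$, while $a\le C|q|$. Then (9) gives $\varepsilon\ge ck^{-2}\ln(k+1)$. The doubled weights in (2) remove exactly this logarithm.

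Several limitations should be stated. The noise is Brownian, and $J$ is a cost shared by identical drivers. We describe positions at one instant, which represent arrival times only when the cruising speed dominates the fluctuations. The constants have not been evaluated, so we make no numerical claim for $k=3$. The order $k^{-2}$ is proved for all rules, but the constant $\kappa$ and Theorem 3 are proved only for equilibria. We do not know whether an irreversible rule can do better than $\kappa$.

We conclude that GUE statistics require neither a solvable interaction nor knowledge of the whole fleet. Every regime of nearly minimal information has them. Drivers who see $k$ neighbours can come within order $k^{-2}$ of the minimum, and no closer. Their best equilibria agree with the Unitary Ensemble at distances small compared with $k$ and have a larger number variance at long distances, which is the pattern observed in Cuernavaca.

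&nbsp;

[1] M. Krbálek and P. Šeba, J. Phys. A **33**, L229 (2000).

[2] J. Baik, A. Borodin, P. Deift and T. Suidan, J. Phys. A **39**, 8965 (2006).

[3] R. Carmona, M. Cerenzia and A. Z. Palmer, arXiv:1808.02464.

[4] P. Warchoł, arXiv:1709.10104.

[5] M. Erbar, M. Huesmann and T. Leblé, Comm. Pure Appl. Math. **74**, 615 (2021).

[6] M. Huesmann and B. Müller, arXiv:2509.08659.

[7] T. Assiotis, arXiv:2609.06832.

[8] P. Bourgade and J. Huang, arXiv:2607.07617.

[9] L. Erdős, B. Schlein and H.-T. Yau, Invent. Math. **185**, 75 (2011).

[10] E. Bogomolny, U. Gerland and C. Schmit, arXiv:nlin/0011036.

[11] A. Pandey, A. Kumar and S. Puri, arXiv:1905.10524.

[12] S. M. Pittman, M. Beau, M. Olshanii and A. del Campo, arXiv:1606.00895.

[13] B. Bamieh, M. R. Jovanović, P. Mitra and S. Patterson, arXiv:1112.4011.

[14] S. Shin, Y. Lin, G. Qu, A. Wierman and M. Anitescu, arXiv:2204.05551.

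[15] D. Hobson and W. Werner, Bull. London Math. Soc. **28**, 643 (1996).

[16] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[17] V. I. Bogachev and M. Röckner, J. Funct. Anal. **133**, 168 (1995).

[18] R. Coifman and Y. Meyer, C. R. Acad. Sci. Paris I **312**, 259 (1991).

[19] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

[20] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[21] C. Borell, Math. Ann. **205**, 323 (1973).

[22] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[23] H. J. Brascamp, E. H. Lieb and J. L. Lebowitz, Bull. Int. Statist. Inst. **46**, 393 (1975).

[24] C. Borell, Ark. Mat. **12**, 239 (1974).
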